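\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\Bs}{\mathsf{BMM^{s}}}
\newcommand{\Bpp}{\mathsf{BMM^{s,++}}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pmax}{\mathbb{P}_{\max}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Many Witnesses and Determinacy in $L(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zoble introduced a form $\Bs$ of Bounded Martin's Maximum with stationarily many witnesses, and derived Projective Determinacy in all generic extensions from the stronger axiom $\Bpp$. We show that $\Bs$ alone implies that $M_\omega^\#$ exists and is fully iterable, so that the Axiom of Determinacy holds in the $L(\R)$ of every set generic extension. We also show that $\omega^2$ Woodin cardinals yield a transitive model of $\Bpp$.
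\end{abstract}

\maketitle

\section*{Introduction}

\noindent Bounded Martin's Maximum, $\BMM$, says that stationary set preserving forcing makes no new $\Sigma_1$ statement about elements of $H(\omega_2)$ true. Zoble \cite{Z} strengthened it by asking for many witnesses.

\begin{quote}
$\Bs$: Let $\varphi$ be $\Sigma_1$ and let $a\in H(\omega_2)$. If a stationary set preserving poset forces $H(\omega_2)\models\varphi(\omega_2^V,a)$, then $\{\delta<\omega_2 \mid H(\omega_2)\models\varphi(\delta,a)\}$ is stationary.
\end{quote}

\noindent In $\Bpp$ the formula may also use a predicate for the nonstationary ideal $\NS$ on $\omega_1$. The main theorem of \cite{Z} is that $\Bpp$ implies $\PD$ in all set generic extensions. Whether $\Bs$ implies $\PD$, even in $V$, is left open there. Zoble also shows that $\Bs$ fails in Woodin's $\Pmax$ model of $\BMM$, while $\Bpp$ holds in that model for posets which give $\omega_2^V$ countable cofinality. We remove the predicate for $\NS$ from the hypothesis of the main theorem, raise its conclusion from the projective sets to all of $L(\R)$, and find a $\Pmax$ model of the unrestricted axiom.

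\begin{thm}\label{main} \
\begin{enumerate}
\item $\Bs$ implies that $M_\omega^\#(x)$ exists and is fully iterable for every real $x$. Hence $\AD$ holds in the $L(\R)$ of every set generic extension, and set forcing cannot change the theory of $L(\R)$ with real parameters.
\item If there are $\omega^2$ Woodin cardinals, then there is a transitive set model of $\ZFC+\Bpp$.
\end{enumerate}
\end{thm}

Thus the consistency strength of each axiom lies strictly between $\omega$ and $\omega^2$ Woodin cardinals. We do not determine it exactly.

The closest earlier results are these. Schindler \cite{Sc} obtained an inner model with a strong cardinal from $\BMM$. Claverie and Schindler \cite{CS} showed that $\mathsf{BPFA}$ lifts sufficiently simple mouse operators from $H(\omega_2)$ to $V$, and obtained $\PD$ from a universally Baire form of $\mathsf{BPFA}$ with a precipitous ideal. Steel and Zoble \cite{SZ} proved $\AD^{L(\R)}$ from $\mathsf{MM}(c)$, using the saturation of $\NS$ and simultaneous stationary reflection. Neither hypothesis is available to us. In the other direction, Schindler and Yasuda \cite{SY} have forced a common strengthening of $\mathsf{MM}^{++}(c)$ and $\BMM^{++}$ over determinacy models much stronger than the one used here.

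Part (1) is a core model induction, carried out in $V^{\Col(\omega,\omega_1)}$ as in \cite{SZ}. From \cite{Z} we take the use of the Caicedo--Veli\v{c}kovi\'c wellordering to name $H(\omega_2)^V$, and the idea of sealing a least antichain of an inner model. The predicate for $\NS$ is needed in \cite{Z} to lift operators to $V$. We lift them instead by specializing a tree, a device of Todor\v{c}evi\'c \cite{To}; compare \cite{CS}. Beyond the projective sets there is a further difficulty, since the operators depend on a parameter of size $\omega_1$ which generic embeddings move. We therefore carry all the countable reflections of each operator through the induction. The general machinery of the core model induction is quoted in Facts A, B and C, and everything that depends on $\Bs$ is proved. Part (2) builds on Woodin's consistency proof for $\BMM^{++}$ in \cite[10.99]{W} and its adaptation in \cite{Z}.

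We first prove the lifting and sealing lemmas and deduce global $\PD$. We then treat the limit stages of the induction, and finish with the $\Pmax$ model.

\section{Results}

\noindent We assume $\Bs$ up to and including Theorem \ref{lower}. Throughout, $H$ denotes $H(\omega_2)^V$, and $\Sigma_1$ formulas may have parameters from $H$. By \cite{CV} (see Lemma 4 of \cite{Z}) there is a bijection $\mathsf W:\omega_2\to P(\omega_1)$ whose proper initial segments are uniformly $\Sigma_1$ definable over $H$ from a parameter $c$. Hence $L(H)\models\ZFC$, and for club many $\delta<\omega_2$ there is a unique transitive $H_\delta\prec H$ of height $\delta$ containing $c$.

Call $A\subseteq H$ \emph{recognizable} if there is a $\Sigma_1$ formula $\psi$ such that $\psi(H,A)$ holds and, for club many $\delta$, the set $A\cap H_\delta$ is the only $y$ satisfying $\psi(H_\delta,y)$.

\begin{lem}\label{rec} \
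\begin{enumerate}
\item Suppose that $A$ is recognizable, and that a stationary set preserving poset collapses $\omega_2$ and forces a $\Sigma_1$ statement $\varphi(H,A)$. Then $\varphi(H_\delta,A\cap H_\delta)$ holds for stationarily many $\delta$.
\item Countable joins of recognizable sets are recognizable. So are sets definable with parameters over $(H,\in,A)$, for $A$ recognizable.
\item If $(H^\#)^\#$ exists, then every subset of $H$ in $L(H^\#)$ is recognizable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $x$ is transitive of height $\delta$ and $(x,\in,c,\omega_1)\equiv(H,\in,c,\omega_1)$. By upward absoluteness, the version of $\mathsf W$ defined in $x$ is $\mathsf W\res\delta$. Every element of $x$ is coded by a set in its range, so $x=H_\delta$ whenever $H_\delta$ exists. Now apply $\Bs$ to the following statement about $\delta$, in which the theory of $H$ is a real parameter: there are such an $x$ and a $y$ with $\psi(x,y)\wedge\varphi(x,y)$.

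(2) For joins, use a universal $\Sigma_1$ formula and intersect the clubs. For definable sets, note that $(H_\delta,\in,A\cap H_\delta)\prec(H,\in,A)$ for club many $\delta$.

(3) The statement that $y\subseteq x$ codes $(x^\#)^\#$ is $\Sigma_1$, as wellfoundedness need only be checked for $\omega_1$ indiscernibles. It has at most one solution and passes to elementary substructures. So $(H^\#)^\#$ is recognizable, and every subset of $H$ in $L(H^\#)$ is definable from it over $H$.
\end{proof}

We now give an abstract form of lifting. Below, $a$ ranges over transitive rudimentarily closed sets, and $(a,s,y)$ is the structure $(a,\in)$ with a constant $s\in a$ and a predicate $y\subseteq a$. A \emph{rule} is a partial function $f$ on pairs $(a,s)$ with $a$ countable, such that $f(a,s)\subseteq a$ and the following holds.

\begin{quote}
If $(\bar a,\bar s,\bar y)$ embeds elementarily into $(a,s,f(a,s))$, then $\bar y=f(\bar a,\bar s)$.
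\end{quote}

\noindent We identify $f$ with a set of triples. For arbitrary $a$, write $f^*(a,s)=y$ if every countable elementary substructure of $(a,s,y)$ collapses to a member of $f$. It is enough that cofinally many do. There is at most one such $y$, and the relation passes to elementary substructures of any size.

\begin{lem}[Lifting]\label{lift}
Let $f$ be a recognizable rule and let $s\in H$. If $f^*(a,s)$ exists for every $a\in H$ containing $s$, then it exists for every $a$ containing $s$.
\end{lem}

\begin{proof}
Fix $a$, and let $G$ be generic for $\Col(\omega_1,a\cup H)$. In $V[G]$, write $a$ as the union of a continuous chain $(X_\xi\mid\xi<\omega_1)$ of countable elementary substructures containing $s$. Let $\pi_\xi:(a_\xi,s_\xi)\cong(X_\xi,s)$ invert the collapse. Each $a_\xi$ is in $H$. When $f(a_\xi,s_\xi)$ is defined, let $y_\xi$ be its image under $\pi_\xi$. Order the set of these $\xi$ by
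$$\xi\lhd\eta\iff \xi<\eta\ \text{ and }\ (X_\xi,s,y_\xi)\prec(X_\eta,s,y_\eta).$$
This is a tree order. If it has an uncountable chain, then the union of the corresponding $y_\xi$ is $f^*(a,s)$ in $V[G]$. By uniqueness and homogeneity this set lies in $V$, and we are done.

Otherwise a further c.c.c.\ forcing specializes the tree. Thus a proper poset forces the following $\Sigma_1$ statement about $H$ and $f$: there are a set $a$ containing $s$ and a chain as above, with all collapses in $H$, whose tree is special. By Lemma \ref{rec} this holds in $V$ of some $(H_\delta,f\cap H_\delta)\prec(H,f)$. Take witnesses $a'\in H$ and $(X'_\xi\mid\xi<\omega_1)$. Since the collapses lie in $H_\delta$, the tree computed from $f\cap H_\delta$ is the tree computed from $f$. But $y=f^*(a',s)$ exists, and the club of $\xi$ with $(X'_\xi,s,y\cap X'_\xi)\prec(a',s,y)$ is an uncountable chain in that tree. This is a contradiction.
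\end{proof}

Suppose that $X\in H$ and that $f^*(\cdot,s)$ is total for each $s\in X$. Put
$$P(f,X)=L(H)[E],\qquad E=\{(a,s,u)\mid s\in X,\ u\in f^*(a,s)\}.$$
This is a model of $\ZFC$, with a canonical wellordering built from $\mathsf W$. It is closed under the functions $f^*(\cdot,s)$ for $s\in X$, and it computes $\NS$ correctly.

\begin{lem}[Sealing]\label{seal}
If $f$ is recognizable, then $\NS$ is saturated in $P(f,X)$.
\end{lem}

\begin{proof}
If not, let $\gamma$ be the least limit ordinal such that $Q=L_\gamma(H)[E]$ contains a maximal antichain of stationary sets which is not an element of $H$. Let $\mathcal A$ be the least one. Seal $\mathcal A$ by the usual poset, and then force with $\Col(\omega_1,Q)$. This preserves stationary sets and adds no reals. For $s\in X$, the collapse of any new countable elementary substructure of $(a,s,f^*(a,s))$ therefore lies in $V$. By absoluteness it embeds into that structure in $V$, so it belongs to $f$.

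Hence the extension satisfies the $\Sigma_1$ statement about $H$ and $f$ which says that there is a structure $L_{\gamma'}(H)[E']$ with these properties.
\begin{enumerate}
\item For each $a$ in it and each $s\in X\cap a$, the structure $(a,s,E'_{a,s})$ is the union of a continuous $\omega_1$-chain of countable elementary substructures whose collapses belong to $f$. All other sections of $E'$ are empty.
\item $\gamma'$ is the least limit level containing a subset of $H$ which is not in $H$ and is a maximal antichain in the sense of $H$.
\item The least such antichain has an enumeration of length $\omega_1$ whose diagonal union contains a club.
\end{enumerate}
Reflect this to a $\delta$ for which there is $Y\prec Q$ with $X\in H_\delta=Y\cap H$ and $H\in Y$. By (1), the reflected structure is a level of $L(H_\delta)[E]$. So is the collapse of $Y$, because $f^*$ passes to elementary substructures. By (2) the two levels are equal. So the antichain in (3) is $\mathcal A\cap H_\delta$, which is therefore predense. Then $\mathcal A\subseteq H_\delta$, and so $\mathcal A\in H$, a contradiction.
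\end{proof}

By an \emph{operator} we mean rudimentary closure, an iteration strategy for a premouse, or a mouse operator relative to one of these. An operator $F$ has a parameter $s$ and acts on sets $a$ containing $s$. It is \emph{total} if it acts on all of them. We regard $F(a)$ as a subset of $a$: the theory of the mouse with parameters from $a$, or the list of branches chosen for the trees in $a$. For $F$-mice see \cite{ST1,ST2}.

We call $F$ \emph{nice} if it condenses finely, relativizes well, and determines itself on generic extensions. Mouse operators and strategies with hull condensation condense finely. We use the other two properties in the following form. There is a formula such that, whenever $Q$ is a countable transitive model of enough set theory which contains $s$ and is amenably closed under $F$, and $h$ is set generic over $Q$, the model $Q[h]$ is closed under $F$ and the formula defines $F\res Q[h]$ from $F\res Q$.

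Write $F^\#(a)$ for the sharp of $L^F(a)$. Let $F^0=F^\#$ and $F^{n+1}=M_1^{F^n,\#}$, and let $F^+$ be the stack of the $F^n$. The next fact collects standard properties of these operators; see \cite{SchS,St05,SZ}.

\begin{fact}
Let $F$ be a total nice operator with a countable parameter.
\begin{enumerate}
\item In each set generic extension $V[G]$, the formula above defines a total nice extension $F^G$ of $F$.
\item If in some generic extension there is an elementary embedding of $L^F(a)$ into itself with critical point above $a$, then $F^\#(a)$ exists.
\item A structure whose countable elementary hulls are values of $F^\#$ is a value of $F^\#$. Being such a value is absolute to generic extensions, and to inner models containing $\HC$ and closed under $F$. A value over a ground model set lies in the ground model, and $F^\#\res\HC$ is definable over $(\HC,F)$. If $F^\#$ is total, the same holds for $M_1^{F,\#}$, with closure under $F^\#$ in place of closure under $F$.
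\item Each of $F^\#$, $M_1^{F,\#}$ and $F^+$ is nice if it is total.
\end{enumerate}
\end{fact}

The next fact is Steel's theorem \cite[7.1]{St96}, relativized to $F$ as in \cite{SZ}. The top measure of a value of $(F^\#)^\#$ takes the place of the measurable cardinal.

\begin{fact}
Suppose that $\NS$ is saturated, that $F$ is a nice operator with a countable parameter, and that $F$, $F^\#$ and $(F^\#)^\#$ are total. Then $M_1^{F,\#}(a)$ exists for every countable $a$ containing the parameter.
\end{fact}

Fix a $V$-generic $g\subset\Col(\omega,\omega_1)$. An operator with a parameter of size $\omega_1$ is called nice if its restriction to $H$ extends to a nice operator on $\HC^{V[g]}$. Fact A applies to it after the parameter is collapsed, and by homogeneity the resulting mice over sets in $V$ belong to $V$.

We take such a parameter to be a finite tuple $t\in H$ which includes a sequence of enumerations of the countable ordinals, and a map of $\omega_1$ onto the transitive closure of its other entries. If $Y\prec a$ is countable and $t\in Y$, then $\nu=Y\cap\omega_1$ is an ordinal, and the collapse $t_\nu$ of $t$ depends only on $\nu$. Let $I(t)$ consist of these $\nu$ together with $\omega_1$, and put $t_{\omega_1}=t$. The set $I(t)\cap\omega_1$ contains a club. We can shrink it into any given club by adding that club to $t$.

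\begin{quote}
A \emph{system} is a recognizable rule $f$ with a parameter $t$ such that the functions $F_\nu=f^*(\cdot,t_\nu)$, for $\nu\in I(t)$, are total nice operators, via the same formulas. Fine condensation is also required for maps sending $t_{\bar\nu}$ to $t_\nu$.
\end{quote}

\noindent The last requirement says that hulls of $F_\nu$-premice are $F_{\bar\nu}$-premice. By copying, it holds for mouse operators given by a single formula and for the pullbacks of a strategy with hull condensation. These are the only cases that occur. An operator on $\HC^{V[g]}$ \emph{comes from a system} if it agrees with $F_{\omega_1}^g$ on the sets containing $t$.

\begin{lem}\label{step}
If $(F_\nu)$ is a system, then so are $(F_\nu^\#)$, $(M_1^{F_\nu,\#})$ and $(F_\nu^+)$.
\end{lem}

\begin{proof}
Let $X=\{t_\nu\mid\nu\in I(t)\}$ and $P=P(f,X)$. Restrict $f$ to parameters in $X$, so that $f\in P$. By Lemma \ref{seal}, forcing over $P$ with $P(\omega_1)/\NS$ gives $j:P\to M\subseteq P[G]$, where $M$ is transitive and closed under countable sequences in $P[G]$. The elements of $H$ are countable in $M$, and the entry of $j((t_\nu)_\nu)$ at $\omega_1^V$ is $t$. Fix $s\in X$. Let $F=f^*(\cdot,s)$, and let $F^M=j(f)^*(\cdot,s)$ as computed in $M$. By elementarity, $F^M$ is total and nice in $M$.

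\begin{claim}
$F^M=F^G\res M$.
\end{claim}

Fix $b\in M$ and a large $\theta$. In $P[G]$, take a countable elementary substructure of $(V_\theta^P[G],V_\theta^P,F)$ containing $b$, $F^M(b)$ and the transitive closure of $\{s\}$. Let it collapse to $(Q[h],Q,\bar F)$, with inverse $\pi$, and let $\pi(\bar b,\bar y)=(b,F^M(b))$. For $a\in Q$, the map $j\circ\pi$ embeds $(a,s,\bar F(a))$ elementarily into a value of $j(f)^*$. This embedding is countable, so it is in $M$, and hence $\bar F(a)=F^M(a)$. Similarly $\pi\res\bar b\in M$ gives $\bar y=F^M(\bar b)$. Since $F^M$ is nice in $M$, the formula for generic extensions computes $\bar y$ from $\bar F$ in $Q[h]$. Applying $\pi$ proves the claim.

Suppose that $s=t_\nu$ with $\nu<\omega_1$, and that $a$ is countable. By the claim, $j$ maps $L^F(a)$ into itself, so $F^\#(a)$ exists. Thus $P$ satisfies that $F_\nu^\#$ is total on $\HC$ for all countable $\nu\in I(t)$. Apply $j$ to this statement. For every $s\in X$, now including $s=t$, and every $a\in H$ containing $s$, we get that $(F^M)^\#(a)$ exists in $M$. By the claim and Fact A(3), it lies in $P$ and is $F^\#(a)$.

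Set $f'(a,t_\nu)=F_\nu^\#(a)$ for countable $a$. By condensation and copying, a hull of a value of $F_\nu^\#$ in which $t_\nu$ collapses to $t_{\bar\nu}$ is a value of $F_{\bar\nu}^\#$. So $f'$ is a rule, and $(f')^*(a,t_\nu)=F_\nu^\#(a)$ for all $\nu\in I(t)$ and $a\in H$. The rule is definable over $(H,f)$, so it is recognizable. By Lemma \ref{lift} its limits at the $t_\nu$ are total. By Fact A they are the operators $F_\nu^\#$, and these are nice. Thus $(F_\nu^\#)$ is a system, and hence so is $((F_\nu^\#)^\#)$.

Now form $P$ from the join of these three rules, and note that the claim holds for each of them. By Fact B in $P$, the operator $M_1^{F_\nu,\#}$ is total on $\HC$ for all countable $\nu\in I(t)$. As before, apply $j$ and Fact A(3) to get $M_1^{F_\nu,\#}(a)$ for all $\nu\in I(t)$ and $a\in H$, and then lift by Lemma \ref{lift}. This gives the second system. The third is obtained by iterating $\omega$ times and using Lemma \ref{rec}(2).
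\end{proof}

Applying the lemma to rudimentary closure already answers the question left open in \cite{Z}.

\begin{cor}\label{pd}
$M_n^\#(a)$ exists for all $n$ and $a$, so $\PD$ holds in every set generic extension. Moreover, every subset of $H$ in $L(H^\#)$ is recognizable. \qed
\end{cor}

We turn to the induction through $L(\R)$. Until the proof of Theorem \ref{lower} is complete, $\R$ means $\R^{V[g]}$, and $J_0(\R)=V_{\omega+1}^{V[g]}$. Let $W^*_\beta$ be the coarse mouse witness condition of \cite{St05,SZ}. It says that whenever a set of reals $U$ and its complement have scales in $J_\beta(\R)$, every real belongs, for each $n$, to a coarse $(n,U)$-Woodin mouse with a strategy in $J_\beta(\R)$.

Let $\Lp^\alpha(a)$ be the stack of the sound $a$-premice which project to $a$ and have $\omega_1$-strategies in $J_\alpha(\R)$. For a surjection $k:\omega\to a$, let $x_k$ be the induced real code of $(a,\in)$. Say that an operator $F$ \emph{captures} $\gamma$ if the sets of reals in $J_{\gamma+1}(\R)$ are exactly those projective in $F\res\HC^{V[g]}$.

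The next fact is the part of Woodin's core model induction which does not depend on the hypothesis being studied. See \cite{SchS}, and see \cite{St05,SZ} for the form in a collapse extension, where the operators are pulled back to the ground model.

\begin{fact}
The following hold in $V[g]$.
\begin{enumerate}
\item $W^*_\beta$ implies $J_\beta(\R)\models\AD$.

\item Let $\alpha$ be a limit ordinal and assume $W^*_\alpha$. For each $\Sigma_1$ formula $\vartheta$ there is a first order property of premice over reals, being a \emph{$\vartheta$-witness}, such that $J_\alpha(\R)\models\vartheta(x)$ if and only if some level of $\Lp^\alpha(x)$ is a $\vartheta$-witness. Every real which is ordinal definable from $x$ over a level below $J_\alpha(\R)$ is in $\Lp^\alpha(x)$. If $k$ is $\Col(\omega,a)$-generic over a sufficiently closed level $R$ of $\Lp^\alpha(a)$, then $R[k]$ can be rearranged as a level of $\Lp^\alpha(x_k)$. If $k$ is generic over the whole stack, then $\Lp^\alpha(a)[k]=\Lp^\alpha(x_k)$.

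\item Suppose that $W^*_\gamma$ holds, $F$ is nice and captures $\gamma$, and all $F^n$ are total. Then $W^*_{\gamma+1}$ holds and $F^+$ captures $\gamma+1$.

\item Suppose that $\beta$ is least such that $W^*_{\beta+1}$ fails, and that $\Lp^\alpha(a)$ is countable for all limit $\alpha\le\beta$ and all countable $a$. Then $\beta=\gamma+m$ with $m<\omega$, where $\gamma=0$ or one of the following holds.
\begin{enumerate}
\item $\gamma$ begins a $\Sigma_1$-gap and has cofinality $\omega$.
\item $\gamma$ begins a gap, has uncountable cofinality, and $J_\gamma(\R)$ is inadmissible. There are $t\in H$ and a formula $\psi$ such that the map sending $a$ to the least level of $\Lp^\gamma(a)$ satisfying $\psi(a,t)$ is a nice operator on $\HC$ capturing $\gamma$.
\item For some $\alpha$ with $J_\alpha(\R)$ admissible, $[\alpha,\gamma]$ is a weak gap or $[\alpha,\gamma-1]$ is a strong gap. There are a premouse $N\in H$, with $N[g]$ suitable, and an $\omega_1$-strategy $\Sigma$ for $N$ which captures $\gamma$ and satisfies $\Sigma\res H\in V$. It is fullness preserving, has branch condensation, and is guided by $Q$-structures in $\Lp^\alpha$ and by a self-justifying system.
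\end{enumerate}
\end{enumerate}
\end{fact}

Since $L(H)[g]$ has the same reals as $V[g]$, we may use $L(H)$ as the ground model in (c). Then $\Sigma\res H\in L(H)$. We first check the countability hypothesis in (4).

\begin{lem}\label{ctble}
If $\alpha$ is a limit ordinal and $W^*_\alpha$ holds, then $\Lp^\alpha(a)$ is countable in $V[g]$ for every $a\in\HC^{V[g]}$.
\end{lem}

\begin{proof}
Choose $A\subseteq\omega_1$ in $V$ such that a real coding $(A,g)$ computes a code of $a$. By Fact C(2), it is enough to show that $\Lp^\alpha(A)$ has height less than $\omega_2^V$. This stack is in $L(H)$ by homogeneity. If it has height $\omega_2^V$, then by \cite{SchZ} there is a $\square_{\omega_1}$-sequence $\vec C$ in $L(H)$. This sequence is recognizable by Corollary \ref{pd}.

We now follow \cite{To}. After forcing with $\Col(\omega_1,\omega_2)$, fix a club $D\subseteq\omega_2^V$ of limit ordinals with order type $\omega_1$. Put $\xi\lhd\eta$ if $\xi$ is a limit point of $C_\eta$. Countably closed forcing adds no thread to $\vec C$, so $(D,\lhd)$ has no uncountable chain and can be specialized by c.c.c.\ forcing. By Lemma \ref{rec}, there are in $V$ an ordinal $\delta<\omega_2$ of cofinality $\omega_1$ and a club $\bar D\subseteq\delta$ with $(\bar D,\lhd)$ special. But the limit points of $C_\delta$ in $\bar D$ form an uncountable chain.
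\end{proof}

Recall that a strategy has \emph{strong hull condensation} if every tree which has a tree embedding into a tree following the strategy also follows it. This implies hull condensation, and it passes to pullback strategies \cite{St22}. Schlutzenberg \cite[\S7]{Sch} proved that, for regular $\Omega>\omega$, an $(\Omega+1)$-strategy with strong hull condensation has a unique extension with that property to any $\Omega$-c.c.\ generic extension. The extension consists of the trees which have tree embeddings into ground model trees following the strategy.

\begin{lem}\label{strat}
Let $N\in H$ be a premouse. Suppose that in $V[g]$, $\Sigma$ is an $\omega_1$-strategy for $N$ with strong hull condensation, and that $\Sigma\res H\in L(H^\#)$. Then $\Sigma$ comes from a system.
\end{lem}

\begin{proof}
Take a parameter $t$ with $N$ as an entry. For $\nu\in I(t)$, let $\pi_\nu:N_\nu\to N$ be the corresponding hull, and let $\Sigma_\nu$ be the $\pi_\nu$-pullback of $\Sigma\res H$. Suppose that $a\in H$ and that $\pi$ embeds $(\bar a,t_{\bar\nu},\bar y)$ elementarily into $(a,t_\nu,\Sigma_\nu\res a)$. If $\mathcal T$ follows $\bar y$, then the copied tree $\pi_{\bar\nu}\mathcal T$ is a hull of $\pi_\nu(\pi(\mathcal T))$, and this remains so when the chosen branches are added. By hull condensation, $\bar y=\Sigma_{\bar\nu}\res\bar a$. So $f(a,t_\nu)=\Sigma_\nu\res a$ defines a rule in $L(H^\#)$ whose limits at the $t_\nu$ exist on $H$. By Lemma \ref{lift} they are total. They are iteration strategies, because a failure would reflect to a hull of size $\omega_1$.

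For the same reason they have strong hull condensation. Let $Q$ be closed under $\Sigma_\nu$ and let $h$ be generic over $Q$, working in $V[g]$ if $\nu=\omega_1$. Schlutzenberg's theorem in $Q$ gives a uniformly definable strategy in $Q[h]$ whose trees embed into trees following $\Sigma_\nu$. By strong hull condensation it is $\Sigma_\nu\res Q[h]$. Hence each $\Sigma_\nu$ is nice, and $\Sigma_{\omega_1}^g$ agrees with $\Sigma$.
\end{proof}

The operator in case (b) has no pullbacks, and it is not evident that its defining formula gives a nice operator at the reflected parameters. We prove this with a generic ultrapower.

\begin{lem}\label{diag}
The operator in case \textup{(b)} of Fact \textup{C(4)} comes from a system.
\end{lem}

\begin{proof}
For a formula $\chi$ and a pair $(a,s)$ countable in $V[g]$, let $D_\chi(a,s)$ be the least level of $\Lp^\gamma(a)$ satisfying $\chi(a,s)$, if there is one. Since strategies pull back, elementary hulls of values of $D_\chi$ are values of $D_\chi$. By homogeneity, $D_\chi\res H\in L(H)$. Thus $D_\chi\res\HC^V$ is a recognizable rule, and its limit at $(a,s)\in H$ is $D_\chi(a,s)$ whenever the latter exists.

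Let $f$ be the rule obtained from $\psi$. It is enough to find a club of $\nu$ for which $f^*(\cdot,t_\nu)$ is total on $H$ and nice. We can then add this club to $t$ and apply Lemma \ref{lift} at $t$ and at each $t_\nu$.

We first build a stronger rule which certifies values of $D_\psi$. For an arithmetical function $r$, $n<\omega$ and $i<2$, let $\vartheta_{r,n,i}(x)$ be the following statement, which is $\Sigma_1$ over $J_\gamma(\R)$:
\begin{quote}
$r(x)$ codes a pair $(b,s)$, the mouse $D_\psi(b,s)$ exists, and the $n$th bit of its theory, read through this code, is $i$.
\end{quote}
Let $\chi(a,s)$ say that a fixed large finite fragment of $\mathsf{ZF}^-$ holds, and that $\Col(\omega,a)$ forces the following. Whenever $r(x_k)$ codes a pair with second entry $s$, and $n<\omega$, some level of the extension is a $\vartheta_{r,n,i}$-witness for some $i$.

Let $t\in a\in H$. The stack $\Lp^\gamma(a)$ is countable in $V[g]$ and $\gamma$ has uncountable cofinality there, so the stack has a strategy in $J_\gamma(\R)$. By maximality it does not project to $a$, and so it satisfies $\mathsf{ZF}^-$. By Fact C(2) and the totality of $D_\psi(\cdot,t)$, it satisfies $\chi(a,t)$. By reflection, so does one of its proper levels. Thus $D_\chi(a,t)$ exists. Letting $e$ be the rule obtained from $\chi$, Lemma \ref{lift} shows that $e^*(\cdot,t)$ is total.

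Let $P=P(e,\{t\})$, and note that $f\in P$. Let $a=V_\theta^P$ for a large limit $\theta$. Let $T\in P$ be the natural tree projecting to the pairs of reals $(u,v)$ for which there are
\begin{itemize}
\item a countable $(\bar a,s,\bar y)$ and an elementary embedding of it into $(a,t,e^*(a,t))$,
\item a $\Col(\omega,\bar a)$-generic $k$ over the premouse $R$ coded by $\bar y$, and
\item an arithmetical $r$ with $u=r(x_k)$,
\end{itemize}
such that $R[k]$ has a $\vartheta_{r,n,v(n)}$-witness for each $n$. In $V[g]$, the range of such an embedding lies in an elementary substructure from $V$ of size $\omega_1^V$, which collapses to a value of $D_\chi$. So $R$ is a level of $\Lp^\gamma(\bar a)$, and Fact C(2) gives:
\begin{quote}
$(\dagger)$ In $V[g]$, if $(u,v)\in p[T]$, then $u$ codes a pair $(b,s)$ and $v$ codes $D_\psi(b,s)$.
\end{quote}
In particular, $P$ satisfies that $p[T]$ assigns only true values of $f$.

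Fix a stationary $S\subseteq\omega_1$, and let $k$ be $\Col(\omega,a)$-generic over $V[g]$. By meeting the dense sets in the order given by $k$, we get a $P$-generic $G\subseteq P(\omega_1)/\NS$ which contains $S$ and is arithmetical in $x_k$. By Lemma \ref{seal} it yields $j:P\to M$ with $M$ transitive. Let $t\in b\in H(\omega_2)^M$. Since $b$ has a name in $a$, the pair $(b,t)$ has a code $u$ arithmetical in $x_k$. The premouse coded by $e^*(a,t)$ satisfies $\chi(a,t)$. So, using the identity embedding, there is $v\in P[k]$ with
$$(u,v)\in p[T]\subseteq p[j(T)].$$

In $M$, the set $p[j(T)]$ assigns only true values of $j(f)$. It therefore never assigns conflicting values to isomorphic structures. This last statement asserts that a certain tree is wellfounded, so it persists to outer models. By absoluteness, in $M^{\Col(\omega,b)}$ the set $p[j(T)]$ assigns exactly one value $y$ to $(b,t)$. By homogeneity $y\in M$. Passing to countable elementary submodels in $M$, and to generics over them, we see that $y=j(f)^*(b,t)$. Hence $j(f)^*(\cdot,t)$ is total on $H(\omega_2)^M$, and all its values there are assigned by $p[T]$ in $P[k]$.

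Suppose that this mouse operator is not nice in $M$ via the formulas which work for $D_\psi(\cdot,t)$. A counterexample is a countable object, and it is verified by a Borel condition on countably many values of the operator. The existence of such a counterexample, with parameter $t$ and with all its values assigned by $p[T]$, is equivalent to the illfoundedness of a tree in $V[g]$. That tree is illfounded in $V[g][k]$, hence in $V[g]$. By $(\dagger)$ this contradicts the niceness of $D_\psi(\cdot,t)$.

Let $Z\in P$ be the set of $\nu<\omega_1$ such that $f^*(\cdot,t_\nu)$ is total on $H$ and nice via these formulas. We have shown that $\omega_1^V\in j(Z\cap S)$. As $S$ was arbitrary, $Z$ contains a club.
\end{proof}

\begin{thm}\label{lower}
For every real $x$ of $V$, $M_\omega^\#(x)$ exists and is fully iterable.
\end{thm}

\begin{proof}
We first show that $W^*_\beta$ holds in $V[g]$ for all $\beta$. Otherwise, by Lemma \ref{ctble}, there are $\beta=\gamma+m$ as in Fact C(4). We claim that some operator capturing $\gamma$ comes from a system. For $\gamma=0$ use rudimentary closure, and in case (b) use Lemma \ref{diag}.

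In case (c), it is enough by Lemma \ref{strat} to check strong hull condensation. Suppose that $\mathcal T$ follows $\Sigma$, and that $\mathcal T{}^\frown b$ has a tree embedding into a tree $\mathcal U$ following $\Sigma$. Then $M_b^{\mathcal T}$ embeds into a model of $\mathcal U$. If $b$ does not drop, this embedding commutes with the iteration maps, and $b=\Sigma(\mathcal T)$ by branch condensation. If $b$ drops, the target is a dropping iterate, whose $Q$-structures are iterable in $J_\alpha(\R)$. Pulling back, $Q(b,\mathcal T)$ is a level of $\Lp^\alpha(M(\mathcal T))$, and again $b=\Sigma(\mathcal T)$.

In case (a), choose $\gamma_n$ cofinal in $\gamma$ and reals $x_n$ such that a new $\Sigma_1$ fact about $x_n$ is verified at $\gamma_n$. Let $A\subseteq\omega_1$ in $V$ code a name for $(x_n\mid n<\omega)$. Put $N=\Lp^\gamma(A)$, which is in $H$ by Lemma \ref{ctble}. Let $\Sigma$ be the union of the unique strategies of the projecting levels of $N$. It is definable over $J_\gamma(\R)$ from $A$, so $\Sigma\res H\in L(H)$. It has strong hull condensation by the $Q$-structure argument just given. By Fact C(2), $N[g]$ contains witnesses to the chosen facts. Genericity iterations of these witnesses compute the theories of the $J_{\gamma_n}(\R)$ from $\Sigma$, uniformly in $n$, as in \cite{St05}. The join of these theories codes $J_\gamma(\R)$. So $\Sigma$ captures $\gamma$, and Lemma \ref{strat} applies.

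This proves the claim. Applying Lemma \ref{step} and Fact C(3) a total of $m+1$ times now gives $W^*_{\beta+1}$, a contradiction.

Thus $L(\R)\models\AD$ in $V[g]$. Also $\R^\#$ exists there, and lies in $L(H^\#)[g]$. By a theorem of Woodin (see \cite[\S7]{SW}), it follows that in $V[g]$ the mouse $M_\omega^\#(x)$ exists and has an $\omega_1$-strategy $\Lambda$ guided by the self-justifying system that $\R^\#$ provides. The mouse and the strategy are definable from $x$ in $L(\R^\#)$, and $\Lambda$ has hull condensation. By homogeneity, $M_\omega^\#(x)\in V$ and $\Lambda\res H\in L(H^\#)$. The first paragraph of the proof of Lemma \ref{strat} uses only hull condensation, and it extends $\Lambda\res H$ to a strategy for all trees in $V$.
\end{proof}

The remaining assertions of Theorem \ref{main}(1) are Woodin's consequences of the full iterability of $M_\omega^\#(x)$; see \cite[\S7]{St10}.

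We now drop the assumption $\Bs$ and prove Theorem \ref{main}(2). Given $\omega^2$ Woodin cardinals, some generic extension contains a model $L(\R,\mu)$ of $\mathsf{DC}+\AD^+$ in which $\mu$ is a normal fine measure on $[\R]^\omega$. This is due to Woodin; see Trang \cite{Tr}. By Shoenfield absoluteness it is enough to find the required transitive model there. We use the following theorems of Woodin under $\AD^+$; see \cite{L,KW}.

\begin{itemize}
\item $\Sigma^2_1$ has the scale property, and every true $\Sigma^2_1(x)$ statement has a $\Delta^2_1(x)$ witness.
\item If $T$ is the tree of a $\Sigma^2_1$ scale on a universal $\Sigma^2_1$ set, then every real which is ordinal definable from $x$ in $L(P(\R))$ lies in $L[T,x]$.
\item For each set of ordinals $S$ and a Turing cone of reals $y$, the ordinal $\omega_2^{L[S,y]}$ is Woodin in $\mathrm{HOD}_S^{L[S,y]}$.
\end{itemize}

\begin{thm}\label{upper}
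Work in $L(\R,\mu)$ as above, and fix $T$ as above. For $\mu$-almost every $\sigma$, if $G$ is generic over $L(T,\sigma)$ for its $\Pmax$, then the sets of rank less than $\omega_1^V$ in $L(T,\sigma)[G]$ form a model of $\ZFC+\Bpp$.
\end{thm}

\begin{proof}
Write $N=L(T,\sigma)$. We view $(\R,B)$ as a structure for second order arithmetic with a predicate.

\begin{claim}
The following hold for almost every $\sigma$ and all $x\in\sigma$.
\begin{enumerate}
\item $\R\cap N=\sigma$.
\item If $B$ is $\Delta^2_1(x)$, then $B\cap\sigma\in N$ and $(\sigma,B\cap\sigma)\prec(\R,B)$.
\item If $(\sigma,A)\models\vartheta(x)$ for some $A\in N$, then $(\sigma,B\cap\sigma)\models\vartheta(x)$ for some $\Delta^2_1(x)$ set $B$.
\end{enumerate}
\end{claim}

Every element of $N$ is ordinal definable from $\sigma$ and a real in $\sigma$. If (1) fails, then by normality there is one real $z$ such that, for almost all $\sigma$, some real outside $\sigma$ is ordinal definable from $\sigma$ and $z$. By countable completeness the least such real is almost everywhere constant. This contradicts fineness.

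For any fixed $B$, fineness and normality give $(\sigma,B\cap\sigma)\prec(\R,B)$ almost everywhere. A diagonal intersection gives (2), since each $\Delta^2_1(x)$ set is the projection of a tree in $L[T,x]$.

If (3) fails, fix $\vartheta$, $x$ and $z$ so that almost everywhere it fails for $\vartheta$ and $x$, with a witness ordinal definable from $\sigma$ and $z$. Let $A_\sigma$ be the least such witness, and let $A=\{u\mid u\in A_\sigma\text{ for almost all }\sigma\}$. By normality, $A\cap\sigma=A_\sigma$ almost everywhere, and so $(\R,A)\models\vartheta(x)$. There is then a $\Delta^2_1(x)$ witness $B$, and (2) gives a contradiction. This proves the claim.

Fix such a $\sigma$. By (2) and (3), every true $\Pi^2_1$ sentence holds in $N$. In particular $N\models\AD$. The basic analysis of $\Pmax$ in \cite[Chapters 4, 5 and 9]{W} now gives the following in $N[G]$. Here an iteration is \emph{correct} if it has length $\omega_1$ and sends the ideal of the condition to the restriction of $\NS$.
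\begin{enumerate}
\item[(i)] $G$ is the set of conditions $q$ having a correct iteration which sends $a_q$ to $A_G$. This iteration $j_q$ is unique.
\item[(ii)] Every element of $H(\omega_2)$ is $j_q(b)$ for some $q\in G$ and $b\in q$.
\item[(iii)] The reals can be wellordered.
\end{enumerate}
Indeed, names for subsets of $\omega_1$ are coded by sets of reals, so the statement that (ii) is forced is a $\Pi^2_1$ consequence of $\AD^+$. Given (ii), the other two are facts about $L(\sigma)[G]$. By (iii), $N[G]\models\ZFC$. Since $\sigma$ is countable, $N[G]\subseteq L[T,z]$ for a real $z$. So $\omega_1^V$ is inaccessible in $N[G]$, and generics for its posets of countable rank exist in $V$.

Suppose that $\Bpp$ fails in the indicated model, for a poset $\mathbb Q$, a formula $\varphi$ and a parameter $j_p(b)$. We may assume that $p\in G$ forces that some club $\dot D$ contains no $\delta$ satisfying $\varphi(\delta,j_p(b))$. For a set $C$ of pairs $(q,\eta)$, with $q\le p$ and $\eta$ an ordinal of $q$, put
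$$C_G=\{j_q(\eta)\mid (q,\eta)\in C,\ q\in G\}.$$
Taking the pairs with $q\Vdash j_q(\eta)\in\dot D$, we get a set $C\in N$ with the following property.
\begin{quote}
$(\ddagger)$ $p$ forces that $C_{\dot G}$ is unbounded in $\omega_2$, and that no limit point $\delta<\omega_2$ of it satisfies $\varphi(\delta,j_p(b))$.
\end{quote}
By (ii), the forcing relation for statements about $(H(\omega_2),\in,\NS,C_{\dot G})$ is definable over $(\sigma,C)$, in the codes. So by (3) we may assume that $C=B\cap\sigma$, where $B$ is $\Delta^2_1(x)$ for some $x\in\sigma$. Fix trees $T_0,T_1\in L[T,x]$ projecting to $B$ and to its complement.

Let $\kappa=\omega_2^{N[G]}$, let $K\in V$ be $\mathbb Q$-generic over $N[G]$, and let $m=H(\omega_2)^{N[G][K]}$. Let $X\in N[G][K]$ be a subset of some $\lambda<\omega_1^V$ coding $m$. Put $Q_y=\mathrm{HOD}_{T,X}^{L[T,X,y]}$. The $\xi$th subset of $\lambda$ in $Q_y$ is constant on a cone if it is defined on a cone, and only countably many distinct constants can arise. So $P(\lambda)\cap Q_y$ is constant on a cone, and its members are ordinal definable from $X$ in $L(P(\R))$. They therefore lie in $L[T,X][k]$ for every generic collapse $k\in V$ of $\lambda$, and hence in $L[T,X]\subseteq N[G][K]$. Thus for a suitable $y$, the model $Q_y$ contains $m$, has the same subsets of $\omega_1^m$ as $m$, and has a Woodin cardinal between $\lambda$ and $\omega_1^V$.

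Over $Q_y$, collapse this cardinal to $\omega_2$ by countably closed forcing, and then force $\mathsf{MA}_{\omega_1}$ by c.c.c.\ forcing, taking generics in $V$. Stationary sets are preserved, and $\NS$ is precipitous in the resulting model $Q'$. As $Q'$ contains all countable ordinals, it is iterable \cite[Chapter 3]{W}. Cutting it at a large enough countable inaccessible gives a $\Pmax$ condition $r$, with ideal $\NS^{Q'}$ and with $a_r=A_G$.

This condition is $B$-iterable. For if $i$ is a countable iteration of $Q'$, then $p[T_l]\subseteq p[i(T_l)]$ for $l<2$, while $p[i(T_0)]$ and $p[i(T_1)]$ are disjoint by absoluteness. So $p[i(T_0)]=B$. Since $\mathbb Q$ preserves stationary sets, each $j_q$ with $q\in G$ is correct in $r$. Hence $r<p$, and $r$ satisfies:
\begin{itemize}
\item $\kappa<\omega_2$ and $\varphi(\kappa,i(b))$, where $i$ is the iteration witnessing $r<p$;
\item $\kappa$ is a limit of ordinals $i'(\eta)$, where $(q,\eta)\in B$ and $i'$ is a correct iteration of $q$ sending $a_q$ to $a_r$.
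\end{itemize}

The existence of a $B$-iterable $r<p$ with an ordinal $\kappa$ having these properties is a statement about $p$ and $b$ in $(\R,B)$. By (2), there are such $r$ and $\kappa$ in $N$. Let $G'$ be generic over $N$ with $r\in G'$, and put $\delta=j_r(\kappa)$. Then $\varphi(\delta,j_p(b))$ holds in $N[G']$, by upward absoluteness and the correctness of $j_r$. By $B$-iterability and (i), $\delta$ is a limit point of $C_{G'}$. This contradicts $(\ddagger)$.
\end{proof}

This completes the proof of Theorem \ref{main}. By G\"odel's theorem, $\Bpp$, if consistent, does not imply that there is an inner model with $\omega^2$ Woodin cardinals. We conjecture that $\Bs$ implies that $M_{\omega\cdot n}^\#$ exists for every $n$, so that $\omega^2$ is the first order type which it misses. This would require continuing the induction through mice over the reals beyond $L(\R)$, which we have not done.

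\begin{thebibliography}{99}

\bibitem{CV} A. Caicedo and B. Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. 13 (2006).

\bibitem{CS} B. Claverie and R. Schindler, \emph{Woodin's axiom $(*)$, bounded forcing axioms, and precipitous ideals on $\omega_1$}, J. Symb. Log. 77 (2012).

\bibitem{KW} P. Koellner and W. H. Woodin, \emph{Large cardinals from determinacy}, Handbook of Set Theory, Springer, 2010.

\bibitem{L} P. Larson, \emph{Extensions of the Axiom of Determinacy}, Amer. Math. Soc., 2023.

\bibitem{SchZ} E. Schimmerling and M. Zeman, \emph{Characterization of $\square_\kappa$ in core models}, J. Math. Log. 4 (2004).

\bibitem{Sc} R. Schindler, \emph{Bounded Martin's Maximum and strong cardinals}, Set Theory, Trends in Mathematics, Birkh\"auser, 2006.

\bibitem{SchS} R. Schindler and J. Steel, \emph{The core model induction}, book manuscript.

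\bibitem{SY} R. Schindler and T. Yasuda, \emph{Martin's Maximum$^{*,++}_{\mathfrak c}$ in $\Pmax$ extensions of strong models of determinacy}, arXiv:2404.12836.

\bibitem{Sch} F. Schlutzenberg, \emph{Iterability for (transfinite) stacks}, J. Math. Log. 21 (2021), 2150008.

\bibitem{ST1} F. Schlutzenberg and N. Trang, \emph{The fine structure of operator mice}, arXiv:1604.00083.

\bibitem{ST2} F. Schlutzenberg and N. Trang, \emph{Scales in hybrid mice over $\R$}, arXiv:1210.7258.

\bibitem{St96} J. Steel, \emph{The core model iterability problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem{St05} J. Steel, \emph{PFA implies $\AD^{L(\R)}$}, J. Symb. Log. 70 (2005).

\bibitem{St10} J. Steel, \emph{An outline of inner model theory}, Handbook of Set Theory, Springer, 2010.

\bibitem{St22} J. Steel, \emph{A comparison process for mouse pairs}, Lecture Notes in Logic 51, Cambridge Univ. Press, 2022.

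\bibitem{SW} J. Steel and W. H. Woodin, \emph{HOD as a core model}, The Cabal Seminar, Volume III, Cambridge Univ. Press, 2016.

\bibitem{SZ} J. Steel and S. Zoble, \emph{Determinacy from strong reflection}, Trans. Amer. Math. Soc. 366 (2014), 4443--4490.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{A note on the proper forcing axiom}, Contemp. Math. 31 (1984).

\bibitem{Tr} N. Trang, \emph{Structure theory of $L(\R,\mu)$ and its applications}, J. Symb. Log. 80 (2015).

\bibitem{W} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.

\bibitem{Z} S. Zoble, \emph{Bounded Martin's Maximum with many witnesses}, arXiv:0812.1330.

\end{thebibliography}

\end{document}
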